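\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}

\title{Local topology survives charge-conserving noise\\ for all finite times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CM}{{\mathbb C}}
\newcommand{\RM}{{\mathbb R}}
\newcommand{\ZM}{{\mathbb Z}}
\newcommand{\EM}{{\mathbb E}}
\newcommand{\Oo}{{\cal O}}
\newcommand{\Ll}{{\cal L}}
\newcommand{\Mm}{{\cal M}}
\newcommand{\Ss}{{\cal S}}
\newcommand{\Vv}{{\cal V}}
\newcommand{\HB}{{\bf H}}
\newcommand{\one}{{\bf 1}}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\err}{{\rm err}}
\newcommand{\inn}{{\rm in}}
\newcommand{\out}{{\rm out}}

\begin{document}
\maketitle

\begin{abstract}
A two-dimensional insulator with a local spectral gap is exposed to an arbitrary local, time-independent, charge-conserving Lindbladian. It is proved that its Hall conductance can still be detected after any finite time. More precisely, the noisy state is asymptotically orthogonal to every mixture of insulators with a different Hall conductance, even if these are first processed by charge-conserving circuits whose depth is a small power of the sample size. Hence a Chern insulator has no noise threshold beyond which it becomes a mixture of trivial insulators. For independent electrons, the surviving invariant is the half-signature of the spectral localizer. The result also covers interacting invertible states, as well as fractional states in which some number of flux quanta can be created locally. The proof shows that a vortex correlator of Girvin--MacDonald type keeps a power-law lower bound and a selection rule under the noise.
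\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

The Chern number of an insulator can be read off from a finite piece of the material. For independent electrons this is done by the spectral localizer \cite{LS}. Cerjan and Schulz-Baldes \cite{CS} showed that its half-signature is protected as soon as the Hamiltonian has a local spectral gap, even if the surroundings are gapless. Two features of real samples lie outside this framework, namely interactions and the coupling to an environment. For interacting gapped ground states there is a well-developed theory of the Hall conductance \cite{HM,BBDF,KS}. Noise raises a more basic question, because it produces a mixed state with a positive density of excitations, and it is not clear that such a state has any topology left to detect.

A mixed state is called trivial if it is a mixture of short-range entangled states \cite{Has}. Chen and Grover argued that the toric code and several symmetry-protected states become trivial at a finite noise strength \cite{CG1,CG2}, and they asked whether a decohered integer quantum Hall state is a mixture of non-chiral states \cite{CG2}. For density dephasing of Hall states there are field-theoretic analyses \cite{WFW,Sar}, which predict a decoherence transition for Laughlin states at small filling, and numerical evidence that a Chern insulator has no transition under flagged dephasing \cite{HSWZ}. In dimension one, string order is known to persist under strongly symmetric noise \cite{GTS}. I am not aware of a corresponding theorem for Hall states.

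This work shows that, when the charge is conserved, there is no threshold for becoming trivial. The noise may contain dephasing, incoherent hopping, measurements and any local Hamiltonian dynamics, and it may act for an arbitrarily long fixed time $t$. The resulting state $\omega_t$ is then separated by a single test, with polynomially small error, from all mixtures of insulators with another Hall conductance. As in \cite{CS}, only a local gap is needed. The precise statement is Theorem~\ref{theo-main} in Section~\ref{sec-Main}.

Let us describe the observable behind the test. For two points $a,b$ at distance $2r$, let $U$ be the gauge transformation whose phase winds $m$ times around $a$ and $-m$ times around $b$. For $m=1$ and near $a$, this is essentially the second quantization of the phase of the entry $X_1+\imath X_2$ of the spectral localizer. Let $X$ be an operator supported near $a$ and $b$ which removes $q$ charges at $a$. If $\sigma$ is the Hall conductance of the initial state, then
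\begin{equation}
\label{eq-intro}
\sup_{\|X\|\leq 1}|\omega_t(XU)|\;\geq\;r^{-K(t)}\;\;\mbox{ if }q=m\sigma\;,
\qquad
\sup_{\|X\|\leq 1}|\omega_t(XU)|\;=\;\Oo(r^{-\infty})\;\;\mbox{ otherwise}\;.
\end{equation}
Without noise, this is the hidden algebraic order discovered by Girvin and MacDonald for the Laughlin state \cite{GM}, see also \cite{Rea}. Its link to the Hall response was derived by field theory in \cite{KSCR}, and it has been studied numerically on lattices \cite{LZVH,Pau}. The use of a selection rule for a non-local order parameter goes back to the one-dimensional theory \cite{PT,GTS}. The new point is that \eqref{eq-intro} holds at every finite time. Since $\omega_t(XU)$ is linear in the state, it then also excludes mixtures.

Three steps lead to \eqref{eq-intro}. First, at distance $d$ from the vortices, the noise commutes with $U$ up to $\Oo(d^{-1})$. Section~\ref{sec-Stab} shows that a site at that distance changes the modulus of the correlator only by a factor $1+\Oo(d^{-2})$, no matter how strong the noise is. Second, these factors multiply to a power law. This yields the selection rule (Section~\ref{sec-Sel}) and a lower bound when the vortex cores are free of noise (Section~\ref{sec-Low}). Third, the noise in the cores, for which there is no small parameter, is restored by analytic continuation in time (Section~\ref{sec-Ana}).

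%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Local spectral gaps of many-body Hamiltonians}
\label{sec-Gap}

The sample is a finite set $\Lambda\subset\ZM^2$. Distances are measured in the maximum norm. For $Y\subset\RM^2$, let $Y^\ell$ be the set of sites within distance $\ell$ of $Y$, and set $B_\ell(x)=\{x\}^\ell$. Boxes on which a hypothesis is made are supposed to lie inside the sample. The letter $z$ denotes the center of a plaquette.

Each site carries finitely many fermionic modes and spins, and a charge operator $n_x$ with integer spectrum. Unless stated otherwise, all many-body operators are even under fermion parity, so that operators with disjoint supports commute. For a real function $f$ set $Q_f=\sum_xf(x)n_x$. An operator is {\it neutral} if it commutes with the total charge. The Hamiltonian is $\HB=\sum_xh_x$, where $h_x$ is selfadjoint, neutral and supported in $B_1(x)$, and $\|h_x\|,\|n_x\|\leq J$. Any finite range reduces to this case by enlarging the unit cell. Let $\Psi$ be a ground state of definite parity and energy $0$, and write $\langle A\rangle=\langle\Psi|A\Psi\rangle$. Let us fix $g>0$ and a non-increasing function $\varepsilon(\rho)=\Oo(\rho^{-\infty})$.

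\begin{definition}
\label{def-gap}
The state $\Psi$ has a $\rho$-local gap at $z$ if, for all $A$ supported in $B_\rho(z)$,
$$
\big\|\chi(\HB<g)\,(A-\langle A\rangle)\Psi\big\|\;\leq\;\varepsilon(\rho)\,\|A\|\;.
$$
\end{definition}

A unique gapped ground state satisfies this with $\varepsilon=0$. The condition passes to smaller boxes and allows for gapless edges and interfaces elsewhere. Related notions are studied in \cite{HW}. Constants below may depend on $J,g,\varepsilon$ and on the other bounds appearing in the hypotheses, but never on $\Lambda$. Statements involving a length are meant for large values of that length.

Let $\EM_Y$ be the tracial conditional expectation onto the operators supported in $Y$, and
$$
\|A\|_{Y,n}\;=\;\|A\|\,+\,\sup_{\ell\geq 0}\,(1+\ell)^n\,\|A-\EM_{Y^\ell}A\|\;.
$$
For a set $Y$ of one or two points, $A$ is {\it localized at $Y$ with size $\eta$} if $\|A\|_{Y,n}\leq C_n\eta$ for all $n$. The size is not mentioned if $\eta=1$. A unitary is {\it generated} by selfadjoint operators $g_x(s)$ if it is the value at $s=1$ of the solution of $\partial_sG=\imath\sum_xg_x(s)G$, $G(0)=\one$. It is {\it locally generated} if each $g_x(s)$ is localized at $x$. The standard rules (R1)--(R4) for such operators are collected in Appendix~\ref{app-rules}.

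Next let us recall the dressed charges of \cite{BBDF,KS}. Let $\tau_s(A)=e^{\imath s\HB}Ae^{-\imath s\HB}$ and choose a real Schwartz function $v$ such that $\widehat v(E)=\int v(s)e^{\imath sE}ds$ is supported in $(-g,g)$ and $\widehat v(0)=1$. Set $\widetilde Q_f=\int v(s)\tau_s(Q_f)ds$. Then
$$
K_f\;=\;Q_f-\widetilde Q_f\;=\;\sum_xk_x(f)\;,
\qquad
k_x(f)\;=\;-\int ds\,v(s)\int_0^sds'\,\tau_{s'}\big(\imath[h_x,Q_f]\big)\;.
$$
The operator $k_x(f)$ is selfadjoint, neutral, linear in $f$, and localized at $x$ with size equal to the oscillation of $f$ on $B_1(x)$. Suppose that $\Psi$ has a $\rho$-local gap at $z$, and let $f,f'$ be bounded and supported in $B_\rho(z)$. As $\widetilde Q_f\Psi=\widehat v(\HB)Q_f\Psi$ and $[Q_{f'},Q_f]=0$,
\begin{equation}
\label{eq-dressed}
\widetilde Q_f\Psi\;=\;\langle Q_f\rangle\Psi+\Oo(\rho^{-\infty})\;,
\qquad
\langle[Q_{f'},K_f]\rangle\;=\;\Oo(\rho^{-\infty})\;.
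\end{equation}
The unitary $G_f=e^{\imath Q_f}e^{-\imath\widetilde Q_f}$ is locally generated by $g_x(f,s)=e^{\imath sQ_f}k_x(f)e^{-\imath sQ_f}$, and \eqref{eq-dressed} gives
\begin{equation}
\label{eq-gauge}
e^{\imath Q_f}\Psi\;=\;e^{\imath\langle Q_f\rangle}\,G_f\Psi+\Oo(\rho^{-\infty})\;.
\end{equation}
Let $\chi_1$ and $\chi_2$ be the indicator functions of the half-planes to the left of $z$ and above $z$. The {\it Hall conductance}, in units of $e^2/h$, is given by the Kubo formula in the form \cite{BBDF,KS}
\begin{equation}
\label{eq-sigma}
\sigma\;=\;2\pi\imath\,\langle[Q_{\chi_2},K_{\chi_1}]\rangle\;=\;2\pi\imath\sum_x\langle[Q_{\chi_2},k_x(\chi_1)]\rangle\;.
\end{equation}
By (R4) the summands decay faster than any power of $|x-z|$. Moving $z$ within $B_{\rho/2}(z)$ changes $\sigma$ only by $\Oo(\rho^{-\infty})$. Indeed, moving one half-plane adds the indicator function of a strip. By (R4), both functions in the resulting commutator can be cut off to $B_\rho(z)$, and then \eqref{eq-dressed} applies.

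For an integer $r$, set $a=z-(r,0)$ and $b=z+(r,0)$. Let $S$ be the square with bottom side $[a,b]$. For an integer $m\geq1$ put $\psi=-2\pi m\,\chi_S$. Since $e^{\imath Q_\psi}=\one$, the unitary $G_\psi$ essentially preserves $\Psi$. It carries $m$ flux quanta around $\partial S$. Let $F$ be generated by those $g_x(\psi,s)$ for which $x\in\gamma=[a,b]^2$. Then $F$ carries the flux only along $[a,b]$.

\begin{definition}
\label{def-flux}
The state $\Psi$ has local flux of order $m$ on a box if, whenever $B_{30r}(z)$ lies in this box, there is an operator $O$ localized at $\{a,b\}$ with $\|O\|\leq 1$ and $F\Psi=O\Psi+\Oo(r^{-\infty})$.

It is invertible on a box of radius $\rho$ if there are a state $\Psi'$ of an auxiliary system on $\Lambda$, a locally generated unitary $\Vv$ and rank-one on-site projections $\one-e_y$ such that $\|e_y\Vv(\Psi\otimes\Psi')\|\leq\varepsilon(\rho)$ for all $y$ in the box. Here $\Psi'$ has definite parity, and $\Vv$ need not conserve the charge.
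\end{definition}

\begin{proposition}
\label{prop-inv}
If $\Psi$ has a local gap on a box and is invertible there, then it has local flux of order $1$ there.
\end{proposition}

This is a local version of a fact used in \cite{KS}. A proof is given in Appendix~\ref{app-flux}. The next result connects these notions to the local gap of \cite{CS}.

\begin{proposition}
\label{prop-free}
Let $H$ be a bounded one-particle Hamiltonian of range $1$ on $\ell^2(\Lambda,\CM^L)$ such that the restriction of $H^2$ to $B_{2\rho}(z)$ is at least $(2g)^2$. Then the Slater determinant $\Psi$ of $P=\chi(H<0)$ has a $\rho$-local gap at $z$ and is invertible on $B_\rho(z)$, with an exponentially decaying $\varepsilon$. If $H$ agrees on $B_{2\rho}(z)$ with a bounded Hamiltonian $H_0$ of range $1$ on $\ZM^2$ satisfying $H_0^2\geq(2g)^2$, then, with $P_0=\chi(H_0<0)$,
\begin{equation}
\label{eq-chern}
\sigma\;=\;2\pi\imath\;\Tr\big(P_0\big[[P_0,\chi_1],[P_0,\chi_2]\big]\big)\,+\,\Oo(\rho^{-\infty})\;.
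\end{equation}
\end{proposition}

The last hypothesis describes a domain of a heterostructure. Up to orientation conventions, the main term in \eqref{eq-chern} is the Chern number of $H_0$ \cite{ASS,EGS}. By \cite{LS} it equals the half-signature of the spectral localizer of $H$ at $z$, provided that the tuning parameter $\kappa$ is small enough and $\kappa\rho$ is large enough.

\vspace{.2cm}

\noindent{\bf Proof} of Proposition~\ref{prop-free}. Let $\Pi=\chi(|H|\leq g)$, $M=2\|H\|$ and $p(E)=(1-E^2/M^2)^{\lfloor\rho/2\rfloor}$. If $\varphi$ is a unit vector over a site of $B=B_\rho(z)$, then $p(H)\varphi$ is supported in $B_{2\rho}(z)$. Hence $\langle\varphi|(H^2-4g^2)p(H)^2\varphi\rangle\geq0$, and the spectral theorem gives
$$
3g^2\,p(g)^2\,\|\Pi\varphi\|^2\;\leq\;M^2\,p(2g)^2\;.
$$
Thus $\Tr(\chi_B\Pi)\leq Ce^{-c\rho}$. For each eigenvector $\varphi_j$ of $H$, let $b_j$ be the (odd) quasi-particle operator annihilating $\Psi$. If $A$ is supported in $B$, then $\|b_jA\Psi\|\leq\|[b_j,A]\|\leq2\|A\|\,\|\chi_B\varphi_j\|$. Every state of energy below $g$ orthogonal to $\Psi$ contains a quasi-particle with $\varphi_j\in{\rm Ran}\,\Pi$. The square of the norm in Definition~\ref{def-gap} is therefore at most $4\|A\|^2\,\Tr(\chi_B\Pi)$.

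Let $\Psi'$ be the Slater determinant of $\one-P$. Choose a smooth function $\theta$ equal to $0$ below $-g$ and to $1$ above $g$, and set $u=\exp(\frac{\imath\pi}{2}\theta(H)\otimes(\one-\sigma_1))$, where $\sigma_1$ exchanges the two copies. The second quantization $\Vv$ of $u$ is locally generated because $\theta(H)$ has rapidly decaying matrix elements. On the range of $\one-\Pi$ one has $u=P\otimes\one+(\one-P)\otimes\sigma_1$, which conjugates $P\oplus(\one-P)$ to $\one\oplus0$. So in $\Vv(\Psi\otimes\Psi')$ every site of $B$ is full in the first copy and empty in the second, up to an exponentially small probability.

Finally, let $\mathsf k_x$ be the one-particle version of $k_x(\chi_1)$. Then $\sigma=2\pi\imath\sum_x\Tr([P,\chi_2]\mathsf k_x)$. Only the terms with $|x-z|\leq\rho/2$ matter. In them $P$ can be replaced by $\one-\theta(H)$, and then $H$ by $H_0$, at a cost $\Oo(\rho^{-\infty})$. For $H_0$, the operator $\chi_1-\sum_x\mathsf k_x$ commutes with $P_0$, while $[P_0,\chi_2]$ is off-diagonal with respect to $P_0$. Hence $\sum_x\mathsf k_x$ can be replaced by $[P_0,[P_0,\chi_1]]$, which gives \eqref{eq-chern}.
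\hfill$\Box$

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The vortex correlator and the absence of a threshold}
\label{sec-Main}

A {\it charge-conserving noise} is a Lindbladian $\Ll=\sum_x\Ll_x$ with
$$
\Ll_x(A)\;=\;\imath[H_x,A]+\sum_j\big(L_{x,j}^*AL_{x,j}-\tfrac12\{L_{x,j}^*L_{x,j},A\}\big)\;,
\qquad
\|H_x\|+\sum_j\|L_{x,j}\|^2\;\leq\;J\;,
$$
where $H_x=H_x^*$ and $L_{x,j}$ are neutral and supported in $B_1(x)$. These operators may depend on time unless stated otherwise. The noisy state is $\omega_t(A)=\langle A(t)\rangle$, where $\partial_sA(s)=\Ll A(s)$ and $A(0)=A$.

Let us specify the states with which $\omega_t$ is compared. Given $B_\rho(z)$, $\sigma$, $\eta>0$ and $t'$, consider all ground states which have a $\rho$-local gap at $z$ and a Hall conductance differing from $\sigma$ by at least $\eta$. Their Hamiltonians are arbitrary within the bounds of Section~\ref{sec-Gap}, and their sites may carry additional neutral degrees of freedom of any finite dimension. Evolve them by any charge-conserving noise for a time at most $t'$, and discard the additional degrees of freedom. The closed convex hull of the resulting states is denoted by $\Ss(\eta,t')$.

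\begin{theorem}
\label{theo-main}
For all $t<\infty$, $\eta>0$ and $m\geq1$ there are $\delta>0$ and $\rho_0$ with the following property. Let $\rho\geq\rho_0$. Suppose that $\Psi$ has a $\rho$-local gap at $z$, local flux of order $m$ on $B_\rho(z)$ and Hall conductance $\sigma$. Let $\omega_t$ be its evolution under a time-independent charge-conserving noise. Then there is a projection $M$ supported in $B_\rho(z)$ such that
$$
\omega_t(M)\;\geq\;1-\rho^{-\delta}\;,
\qquad
\omega'(M)\;\leq\;\rho^{-\delta}\quad\mbox{for all }\omega'\in\Ss(\eta,\rho^\delta)\;.
$$
\end{theorem}

The projection is built from the following observables. Shift $z$ to the origin and identify $\RM^2$ with $\CM$. Let $\beta$ be a smooth function equal to $1$ on $[0,2]$ and to $0$ on $[4,\infty)$, and set
$$
\phi(x)\;=\;\beta\big(\tfrac{|x|}{r}\big)\,\arg\frac{x-a}{x-b}\;,
\qquad
U\;=\;e^{\imath mQ_\phi}\;,
\qquad
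d(x)\;=\;\min\{|x-a|,|x-b|\}\;,
$$
with the principal branch of the argument. The function $\phi$ jumps by $-2\pi$ when $[a,b]$ is crossed upwards. Elsewhere its gradient is at most $C/d(x)$. The sets $\Gamma_R=\{x:d(x)\leq R\}$ are called the cores. Let $\Sigma$ be the square of radius $r$ around $a$, and let $Q$ be the charge in $\Sigma$.

\begin{definition}
A vortex operator of charge $q\in\ZM$ is a product $XU$, where $X$ is supported in $\Gamma_{r/2}$, $\|X\|\leq1$ and $[Q,X]=-qX$.
\end{definition}

\begin{theorem}
\label{theo-vortex}
Suppose that $\Psi$ has a $30r$-local gap at $z$, with Hall conductance $\sigma$.
\begin{itemize}
\item[{\rm (i)}] For every charge-conserving noise, all $t\leq r^{1/25}$ and every vortex operator of charge $q$ with $|q-m\sigma|\geq r^{-1/2}$, one has $\omega_t(XU)=\Oo(r^{-\infty})$, uniformly in $t$.
\item[{\rm (ii)}] Suppose that $\Psi$ has local flux of order $m$ on $B_{30r}(z)$ and that the noise is time-independent. For every $t$ there is a $K$ such that, for large $r$, some vortex operator satisfies $\omega_t(XU)\geq r^{-K}$. Its charge obeys $|q-m\sigma|<r^{-1/2}$, and $X$ is supported in $\Gamma_{K\log r}$.
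\end{itemize}
\end{theorem}

\begin{remark}
{\rm A product of on-site charge eigenstates has Hall conductance $0$. A local channel with neutral Kraus operators is implemented by a neutral unitary acting on the system and a neutral ancilla. A circuit of depth $D$ made of such channels is therefore a time-dependent noise of duration $CD$. Hence for $\sigma\neq0$, the state $\omega_t$ is almost orthogonal to all mixtures of states prepared from charge configurations by charge-conserving circuits of depth $c\rho^\delta$. These include the symmetric short-range entangled mixed states of \cite{CG2}. By Propositions~\ref{prop-inv} and \ref{prop-free}, the only hypothesis needed for independent electrons is the local gap of \cite{CS}.}
\hfill$\diamond$
\end{remark}

\begin{remark}
{\rm Measuring the environment, locally or not, decomposes $\omega_t$ into conditional states weighted by the Born rule. If those lying in $\Ss(\eta,\rho^\delta)$ have total probability $p$, then $p(1-\rho^{-\delta})\leq\omega_t(\one-M)\leq\rho^{-\delta}$. In this sense, monitoring cannot drive the system to another Hall plateau.}
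\hfill$\diamond$
\end{remark}

\begin{remark}
{\rm Let us point out the limits of the result. The time must be finite, since complete dephasing produces a mixture of product states. It is not claimed that the noise can be undone by a local channel, so there is no conflict with the transitions predicted in \cite{WFW}. For fractional states, Definition~\ref{def-flux} is a hypothesis. It expresses that the anyon attached to a flux quantum has finite order, as is expected with $m=3$ for the Laughlin phase at filling $\frac13$. It is not verified here for any particular fractional model.}
\hfill$\diamond$
\end{remark}

\noindent{\bf Proof} of Theorem~\ref{theo-main}, given Theorem~\ref{theo-vortex} and Lemma~\ref{lem-fact} below. Take $K$ from (ii) and $r=\lfloor\rho^{1/(K+2)}\rfloor$. The box $B_{\rho/2}(z)$ contains $k\geq c\,r^{2K+2}$ disjoint boxes of radius $30r$. Choose in each of them a vortex operator $V_j$ as in (ii), and set $V=\frac{1}{2k}\sum_j(V_j+V_j^*)$. Then $\omega_t(V)\geq r^{-K}$.

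Let $\omega'$ be one of the states generating $\Ss(\eta,r^{1/25})$. The Hall conductances at the centers of the small boxes agree with those at $z$ up to $\Oo(\rho^{-\infty})$. Hence (i) applies to $\omega'$ and gives $\omega'(V)=\Oo(r^{-\infty})$. By Lemma~\ref{lem-fact}, applied with two insertions and all sites idle, the covariance of two different summands of $V$ is $\Oo(r^{-\infty})$ in both $\omega_t$ and $\omega'$. In both states the variance of $V$ is thus at most $Cr^{-2K-2}$. For $M=\chi(V\geq\frac12r^{-K})$, Chebyshev's inequality gives $\omega_t(\one-M)\leq Cr^{-2}$ and $\omega'(M)\leq Cr^{-2}$. The second bound passes to mixtures, and $\delta=\frac{1}{30(K+2)}$ has the required property.
\hfill$\Box$

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Stability of twisted amplitudes}
\label{sec-Stab}

From now on $z=0$ and $\Psi$ has a $30r$-local gap there. Define $\Mm_x$ by
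$$
(\Ll_x+\Mm_x)(T)\;=\;\Ll_x(TU)\,U^*\;.
$$
The right side arises from $\Ll_x(T)$ by conjugating with $U$ all factors standing to the right of $T$. These factors are neutral, and $e^{\imath m\phi}$ is constant on $B_1(x)$ up to $C/d(x)$. Hence $\Mm_x$ is a linear combination of maps $T\mapsto ATB$, with contractions $A,B$ supported in $B_1(x)$, whose total weight (sum of the moduli of the coefficients) is at most $C/d(x)$. It vanishes for $|x|>4r+1$. The noise evolves $XU$ into $T(t)U$, where $\partial_sT=\sum_x(\Ll_x+\Mm_x)T$ and $T(0)=X$.

By \eqref{eq-gauge}, the remaining factor $U$ can be traded for a locally generated unitary. Let us therefore also fix selfadjoint operators $w_x(s)$, $s\in[0,1]$, each supported in a box centered at $x$. A {\it process} $\pi$ is an evolution starting from $T=\one$ of the form
$$
\partial_sT\,=\,\sum_x\alpha_x(s)\,(\Ll_x+\lambda_x\Mm_x)\,T\;\;\mbox{ on }[0,t]\;,
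\qquad
\partial_sT\,=\,\imath\,T\sum_x\lambda'_x\,w_x(t+1-s)\;\;\mbox{ on }[t,t+1]\;,
$$
interrupted by finitely many {\it insertions} $T\mapsto ATB$ with contractions $A,B$. Here $\alpha_x(s)\in\{0,1\}$, and the numbers $\lambda_x,\lambda'_x\in[0,1]$ are the two {\it switches} at $x$. Without insertions, the second stage multiplies $T$ from the right by the unitary generated by the $\lambda'_xw_x$. The {\it amplitude} of $\pi$ is $Z(\pi)=\langle T(t+1)\rangle$. Both $\Ll_x$ and $\Ll_x+\Mm_x$ generate contractions for the operator norm. By the Trotter formula all steps of a process are contractive, so $|Z(\pi)|\leq1$.

A site is {\it idle} if $\alpha_x\equiv1$ and both its switches are $0$. Let $\mu(\pi,Y)$ be the supremum of $|Z(\pi')|$ over all {\it modifications of $\pi$ in $Y$}. These are the processes obtained by changing $\alpha_x,\lambda_x,\lambda'_x$ for $x\in Y$ and by adding or removing insertions supported in $Y$. The amplitudes of interest are small, and this quantity serves to measure errors relative to them. In both lemmas of this section, the choice $N=1$, $n=0$ is always admissible.

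\begin{lemma}
\label{lem-fact}
Let $|Y|\leq\ell^3$, $Y^\ell\subset B_{30r}(0)$ and $t\leq\ell^{2/3}$. Suppose that all sites of $Y^\ell\setminus Y$ are idle in $\pi$, that every insertion is supported either in $Y$ or outside $Y^\ell$, and that the box of no $w_x$ with $\lambda_x'\neq0$ meets the band $Y^{2\ell/3}\setminus Y^{\ell/3}$. Suppose also that $\mu(\pi,Y^R)\leq NR^n$ for all $R\geq\ell$. Then
$$
Z(\pi)\;=\;Z(\pi_\inn)\,Z(\pi_\out)\,+\,N\,\Oo(\ell^{-\infty})\,+\,\Oo(r^{-\infty})\;.
$$
Here $\pi_\inn$ is obtained by making all sites outside $Y$ idle and removing the insertions there, and $\pi_\out$ by doing the same inside $Y$.
\end{lemma}

\noindent{\bf Proof.} Let us first {\it cut} the process, by setting $\alpha_y\equiv0$ whenever $B_1(y)$ meets the band. The effect is estimated as in the Lieb--Robinson bound for Lindbladians \cite{BK}, but the form of the error is kept. By Duhamel's formula, the change of $T(t+1)$ is a sum over these $y$ and an integral over $s$ of the cut evolution applied to $\Ll_yT(s)$. Let $T^y$ be the evolution with $\alpha_{y'}\equiv0$ for $|y'-y|\leq2$, and let ${\cal P}^y(s,s')$ be its propagator. The operator $T^y(s)$ is supported outside $B_1(y)$, so $\Ll_yT^y(s)=0$. Therefore
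$$
\Ll_yT(s)\;=\;\sum_{|y'-y|\leq2}\int_0^sds'\;\Ll_y\,{\cal P}^y(s,s')\,\Ll_{y'}T(s')\;.
$$
This can be iterated $k=\lfloor\ell/7\rfloor$ times without leaving the idle ring. The change is then a superposition of modifications of $\pi$ in $Y^\ell$, of total weight at most $|Y^\ell|(Ct)^{k+1}/(k+1)!=\Oo(\ell^{-\infty})$. So cutting changes $T(t+1)$ by $\Oo(\ell^{-\infty})$ in norm and the amplitude by $N\Oo(\ell^{-\infty})$. The same holds for $\pi_\out$. The amplitude of $\pi_\inn$ changes by $\Oo(\ell^{-\infty})$, which suffices because $|Z(\pi_\out)|\leq N\ell^n$.

After the cut, $T(t+1)=T_\out T_\inn$. The factors are the results of the cut processes $\pi_\out$ and $\pi_\inn$, and are supported outside $Y^{2\ell/3}$ and in $Y^{\ell/3}$ respectively. They are decoupled by the usual filter argument \cite{HK}. Let $\theta:\RM\to[0,1]$ be smooth, equal to $0$ below $g/2$ and to $1$ above $g$. Write $\theta(E)/E^2=\widehat u(E)$, with $u$ bounded and rapidly decaying, and set
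$$
D\;=\;\int ds\;u(s)\,\tau_s\big([\HB,[\HB,T_\inn]]\big)\;.
$$
Then $D^*\Psi=0$, and $D\Psi=\theta(\HB)T_\inn\Psi=(T_\inn-\langle T_\inn\rangle)\Psi+\Oo(r^{-\infty})$ by the local gap. Thus
$$
\langle T_\out T_\inn\rangle-\langle T_\out\rangle\langle T_\inn\rangle\;=\;\langle[T_\out,D]\rangle+\Oo(r^{-\infty})\;.
$$
By (R2), $D=\EM_{Y^{2\ell/3}}D+\sum_{j\geq0}D_j$ with $D_j$ supported in $Y^{2^j\ell}$ and $\|D_j\|\leq C_p(2^j\ell)^{-p}$ for all $p$. The first term commutes with $T_\out$. Both $T_\out D_j$ and $D_jT_\out$ are $\|D_j\|$ times the result of a modification of $\pi$ in $Y^{2^j\ell}$. Summing over $j$ completes the proof.
\hfill$\Box$

\vspace{.2cm}

The next lemma is the central estimate. Its proof removes one variable at a time, as in the inductive treatment of polymer gases and of the Lov\'asz local lemma \cite{SS}.

\begin{lemma}
\label{lem-switch}
Let $|x|\leq5r$, $d=d(x)$, $B=B_{d^{1/5}}(x)$ and $t\leq d^{1/20}$. Suppose that every $w_y$ whose box meets $B$ is localized at $y$ with size $1/d$, and that this box has radius at most $2d^{1/20}$. Let $\pi$ be a process such that, on $B$, one has $\alpha\equiv1$, all switches are $0$ or $1$, and no insertion acts. Suppose that $\mu(\pi,B_R(x))\leq NR^n$ for $R\geq d$. Let $\pi'$ arise from $\pi$ by changing one switch at $x$ from $0$ to $1$. For every $p$ and large $d$,
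\begin{equation}
\label{eq-switch}
Z(\pi')\;=\;\zeta\,Z(\pi)+\err\;,
\qquad
|\err|\;\leq\;C\,(d^{-p}N+r^{-p})\;,
\end{equation}
where the number $\zeta$ satisfies the following.
\begin{itemize}
\item[{\rm (i)}] One has $\big||\zeta|-1\big|\leq d^{-3/2}$.
\item[{\rm (ii)}] For fixed $t$, one has $\big||\zeta|-1\big|\leq C_0\,d^{-2}$ with $C_0$ independent of $n$ and $p$.
\item[{\rm (iii)}] If $t=0$ and $\pi'$ arises instead by inserting, at time $0$, a contraction $A_0$ supported in $B_{2d^{1/20}}(x)$, then \eqref{eq-switch} holds with $\zeta=\langle A_0\rangle+\Oo(d^{-3/4})$.
\end{itemize}
\end{lemma}

\noindent{\bf Proof.} Set $\ell=d^{1/10}$, $\kappa=(1+t)/d$ and $\epsilon=\ell^2\kappa\leq2d^{-3/4}$. For a set $I$ of switches in $B$, let $Z_I$ be the amplitude when exactly these switches in $B$ equal $1$ and the rest of $\pi$ is unchanged. Put $\Delta_jZ_I=Z_{I\cup\{j\}}-Z_{I\setminus\{j\}}$ and $\Delta_A=\prod_{j\in A}\Delta_j$. Let $c_A$ be the result of applying $\Delta_A$ to the amplitude of the process in which all sites of $\Lambda$ are idle and there are no insertions. A difference $\Delta_j$ is the integral of a derivative with respect to a switch, and such a derivative is a superposition of insertions of total weight $C\kappa$. Hence
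\begin{equation}
\label{eq-diff}
|\Delta_AZ_I|\;\leq\;(C\kappa)^{|A|}\,Nd^n\;,
\qquad
|c_A|\;\leq\;(C\kappa)^{|A|}\;.
\end{equation}
Now remove from $I\setminus A$, one after the other, all switches $j$ within distance $\ell$ of $A$. Call the intermediate sets $I_j$ and the final set $I'$. For $I'$, Lemma~\ref{lem-fact} applies with $Y=A^{\ell/2}$ and ring width $\ell/2$. This gives
\begin{equation}
\label{eq-rec}
\Delta_AZ_I\;=\;c_A\,Z_{I'}\,+\,\sum_j\Delta_{A\cup\{j\}}Z_{I_j}\,+\,N\,\Oo(d^{-\infty})+\Oo(r^{-\infty})\;,
\end{equation}
with at most $C|A|\ell^2$ summands. Fix $k\geq5$ with $\epsilon^{k-3}d^n\leq d^{-p-1}$. All switches that are moved below lie within distance $Ck^2\ell$ of $x$, and so are well inside $B$.

Iterate \eqref{eq-rec} until the sets have $k$ elements, and bound the remaining terms by \eqref{eq-diff}. For $1\leq|A|\leq3$ this shows
\begin{equation}
\label{eq-max}
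|\Delta_AZ_I|\;\leq\;C\kappa^{|A|}\,\max_{I''}|Z_{I''}|\,+\,\err\;,
\end{equation}
where $I''$ differs from $I$ only within distance $k\ell$ of $A$. From now on let $I$ be the configuration of $\pi$. Let $m_l$ be the maximum of $|Z_{I''}|$ over all $I''$ differing from $I$ only in $B_{lk\ell}(x)$. Changing one switch at a time and using \eqref{eq-max},
$$
m_l\;\leq\;|Z_I|+C\epsilon\,m_{l+1}+\err\;,\qquad l\leq k+1\;.
$$
Since $m_{k+2}\leq Nd^n$, it follows that $m_2\leq2|Z_I|+\err$. Consequently, if $A$ and the difference of $I''$ and $I$ lie in $B_{k\ell}(x)$, then
$$
\Delta_AZ_{I''}\;=\;\Oo(\kappa^{|A|})\,Z_I+\err\;,
\qquad
Z_{I''}\;=\;(1+\Oo(\epsilon))\,Z_I+\err\;.
$$
Inserting this in \eqref{eq-rec} gives $\Delta_AZ_{I''}=(c_A+\Oo(\kappa^{|A|}\epsilon))Z_I+\err$ when $|A|\leq2$ and both sets lie in $B_\ell(x)$.

Let $i\notin I$ be the switch to be changed. Apply \eqref{eq-rec} with $A=\{i\}$ and use $Z_{I'}=Z_I-\sum_j\Delta_jZ_{I_j}$. One obtains \eqref{eq-switch} with
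\begin{equation}
\label{eq-zeta}
\zeta\;=\;1+c_i+\sum_j(c_{ij}-c_ic_j)+\Oo(\kappa\epsilon^2)\;.
\end{equation}
The last term is at most $d^{-2}$ for large $d$.

The number $c_i$ is purely imaginary up to $\Oo(\kappa^2)$. For the switch $\lambda'_x$ this holds because $w_x$ is selfadjoint. For the switch $\lambda_x$, the first-order term of $c_i$ is a time integral of expectation values of $\Mm_x(\one)=\Ll_x(U)U^*$ in states. By neutrality, $U$ can be replaced here by $e^{\imath D}$ with $D=D^*$ and $\|D\|\leq C/d$. Thus $\Mm_x(\one)=\imath\Ll_x(D)+\Oo(d^{-2})$, and $\Ll_x(D)$ is selfadjoint. Therefore $|1+c_i|=1+\Oo(\kappa^2)$. The sum in \eqref{eq-zeta} is $\Oo(\kappa\epsilon)=\Oo(d^{-17/10})$ by \eqref{eq-diff}, which proves (i).

For (ii), let $j$ be at distance $R$ from $x$, and expand in both switches by the Dyson series. Then $c_{ij}-c_ic_j$ is a superposition of terms $Z(\pi'')-Z(\pi''_\inn)Z(\pi''_\out)$. Here $\pi''$ has only idle sites and at least one insertion from each of the two switches, so the total weight is at most $Cd^{-2}$. Truncating every insertion to the radius $R/4$ changes the superposition by at most $Cd^{-2}R^{-3}$. After that, Lemma~\ref{lem-fact} applies for large $R$ with $Y=B_{R/4}(x)$ and ring width $R/3$. Hence $|c_{ij}-c_ic_j|\leq Cd^{-2}(1+R)^{-3}$, with $C$ independent of $n$ and $p$. This is summable over $j$ and proves (ii).

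For (iii), regard the insertion of $A_0$ as one more switch $i$. Then $c_i=\langle A_0\rangle-1$, and \eqref{eq-diff} and \eqref{eq-max} hold with one factor $\kappa$ less when $i\in A$. The amplitudes on the right of \eqref{eq-max} do not contain $A_0$. So \eqref{eq-rec} with $A=\{i\}$ gives $\zeta=1+c_i+\Oo(\epsilon)$.
\hfill$\Box$

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The selection rule}
\label{sec-Sel}

The idea is to remove the noise from a thin ring around $\partial\Sigma$ and then to count the charge inside it. For $x$ near $\partial\Sigma$, let $\phi_x$ agree on $B_{r/2}(x)$ with a bounded continuous branch of $\phi$ modulo $2\pi$, and with $\phi$ elsewhere. Then $U=e^{\imath mQ_{\phi_x}}$. By \eqref{eq-gauge} and truncation of the generators,
\begin{equation}
\label{eq-localgauge}
U\Psi\;=\;e^{\imath m\langle Q_{\phi_x}\rangle}\,W^{(x)}\Psi+\Oo(r^{-\infty})\;,
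\end{equation}
where $W^{(x)}$ is generated by $w_y(s)=\EM_{B_{r^{1/20}}(y)}\,g_y(m\phi_x,s)$. These operators have size $1/r$ for $y\in B_{r/4}(x)$. They thus satisfy the hypothesis of Lemma~\ref{lem-switch} at $x$.

\begin{lemma}
\label{lem-hall}
The operators $A_x=Uk_x(\chi_\Sigma)U^*-k_x(\chi_\Sigma)$ are localized at $x$ with size $1/r$, and $\sum_x\langle A_x\rangle=m\sigma+\Oo(r^{-1})$.
\end{lemma}

\noindent{\bf Proof.} Only the $\Oo(r)$ sites adjacent to $\partial\Sigma$ contribute. Rule (R4) gives the first claim, and also
$$
\langle A_x\rangle\;=\;\imath m\,\langle[Q_{\phi_x},k_x(\chi_\Sigma)]\rangle+\Oo(r^{-2})\;.
$$
By \eqref{eq-dressed}, the sum over $x$ of the commutators with $\phi$ in place of $\phi_x$ is $\Oo(r^{-\infty})$. So $\phi_x$ may be replaced by $\phi_x-\phi$. If $|x|>r/4$, this function is constant on $B_{r/5}(x)$ and the term is $\Oo(r^{-\infty})$. If $|x|\leq r/4$, it equals $2\pi\chi_2$ on $B_{r/5}(x)$ up to a constant, and $k_x(\chi_\Sigma)=k_x(\chi_1)$. Comparison with \eqref{eq-sigma} gives the second claim.
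\hfill$\Box$

\vspace{.2cm}

\noindent{\bf Proof} of Theorem~\ref{theo-vortex}(i). One has $\omega_t(XU)=\langle T(t)U\rangle$, where $T(t)$ results from the first stage of the process with initial insertion $X$, $\alpha\equiv1$ and all $\lambda_x=1$. Set $\lambda_x=0$, one site after the other, for the $\Oo(r^{5/4})$ sites within distance $r^{1/4}$ of $\partial\Sigma$. At each step, \eqref{eq-localgauge} and Lemma~\ref{lem-switch}(i) show that the modulus of $\langle T(t)U\rangle$ changes by a factor $1+\Oo(r^{-3/2})$, up to an error $C_pr^{-p}$. The ring is now idle. Cut it as in the proof of Lemma~\ref{lem-fact}, and call the resulting contraction $T$. Then
\begin{equation}
\label{eq-cleared}
|\omega_t(XU)|\;\leq\;2\,|\langle TU\rangle|+\Oo(r^{-\infty})\;.
\end{equation}
The support of $T$ has distance at least $\frac14r^{1/4}$ from $\partial\Sigma$. Moreover $[Q,T]=-qT$, because $T$ arises from $X$ by multiplications with neutral operators supported on one side of $\partial\Sigma$.

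Write $\widetilde Q=Q-K_{\chi_\Sigma}$. Then $[\widetilde Q,T]=-qT+\Oo(r^{-\infty})$ and $[\widetilde Q,U]=\sum_xA_xU$. By \eqref{eq-dressed}, $\langle[\widetilde Q,TU]\rangle=\Oo(r^{-\infty})$. Hence
$$
q\,\langle TU\rangle\;=\;\sum_x\langle TA_xU\rangle+\Oo(r^{-\infty})\;.
$$
Truncate $A_x$ to the radius $r^{1/20}$ and use \eqref{eq-localgauge}. Lemma~\ref{lem-switch}(iii), applied to the process with $t=0$ and initial insertion $T$, gives
$$
\langle TA_xU\rangle\;=\;\big(\langle A_x\rangle+\Oo(r^{-7/4})\big)\langle TU\rangle+\Oo(r^{-p})\;.
$$
With Lemma~\ref{lem-hall}, $(q-m\sigma+\Oo(r^{-3/4}))\langle TU\rangle=\Oo(r^{1-p})$. As $|q-m\sigma|\geq r^{-1/2}$ and $p$ is arbitrary, \eqref{eq-cleared} gives the claim.
\hfill$\Box$

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Lower bound for noise-free vortex cores}
\label{sec-Low}

In this section and the next, $t$ is fixed and $\Psi$ has local flux of order $m$. This hypothesis is used only to remove the branch cut of $\phi$.

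\begin{lemma}
\label{lem-W}
One has $U\Psi=WO\Psi+\Oo(r^{-\infty})$, where $O$ is a contraction localized at $\{a,b\}$ and $W$ is generated by operators $w_x$, $|x|\leq5r$. Each $w_x$ is supported in $B_{d(x)^{1/20}}(x)$ and localized at $x$ with size $1/d(x)$.
\end{lemma}

\noindent{\bf Proof.} The generators of $G_{m\phi}$ and $F$ differ by $g_x(m\phi,s)-\chi_\gamma(x)g_x(\psi,s)$. This operator is localized at $x$ with size $1/d(x)$. For $x\notin\gamma$, the reason is that $\phi$ has no jump on $B_1(x)$. For $x\in\gamma$ and large $d(x)$, the function $m\phi-\psi$ has Lipschitz constant $C/d(x)$ on $B_{d(x)/2}(x)$, and one uses the linearity of $k_x$ together with (R4).

The unitary $F^*G_{m\phi}$ is generated by these differences conjugated with $F(s)$. By (R3), $W'=G_{m\phi}F^*=F(F^*G_{m\phi})F^*$ therefore has generators $w'_x$ of size $1/d(x)$. Let $w_x$ be the truncation of $w'_x$ to the radius $d(x)^{1/20}$. Then $w'_x-w_x$ has size $\Oo(d(x)^{-\infty})$, so the sum of these operators is localized at $\{a,b\}$. By (R1) and (R3), so is $W^*W'$. Now $G_{m\phi}=W(W^*W')F$, and the claim follows from \eqref{eq-gauge} and Definition~\ref{def-flux}.
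\hfill$\Box$

\begin{proposition}
\label{prop-low}
There are constants $R_1$, $n$ and $c>0$ such that, for large $r$ and every noise with $\Ll_x=0$ on $\Gamma_{R_1+1}$, some vortex operator with $X$ supported in $\Gamma_{R_1}$ satisfies $|\omega_t(XU)|\geq c\,r^{-n}$.
\end{proposition}

\noindent{\bf Proof.} Consider processes built from the $w_x$ of Lemma~\ref{lem-W} and, for now, an arbitrary noise. No constant will depend on this noise. Let $\pi_R$ have $\alpha\equiv1$ and no insertions, with all switches equal to $0$ on $\Gamma_R$ and to $1$ elsewhere. For an exponent $n$ to be fixed shortly, set
$$
N\;=\;\sup_{R\geq1}\,R^{-n}\,\mu(\pi_0,\Gamma_R)\;.
$$
Switches outside $B_{5r}(0)$ have no effect. So $Z(\pi_R)=1$ for $R\geq5r$, and $(5r)^{-n}\leq N\leq1$. In particular, the errors $\Oo(r^{-\infty})$ in Section~\ref{sec-Stab} can be absorbed in those proportional to $N$.

Pass from $\pi_{R'}$ to $\pi_R$, where $R\leq R'$ and $R$ is large, by turning on one switch at a time. Lemma~\ref{lem-switch}(ii) with $p=4$ applies at each step. The sum of $d(x)^{-2}$ over $\Gamma_{R'}\setminus\Gamma_R$ is at most $C+C\log(R'/R)$. Hence
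\begin{equation}
\label{eq-doubling}
|Z(\pi_{R'})|\;\leq\;C\,\big(\tfrac{R'}{R}\big)^{K_0}\big(|Z(\pi_R)|+R^{-2}N\big)\;.
\end{equation}
The exponent $K_0$ depends only on $C_0$ and hence not on $n$. Let us choose $n=K_0$.

Next let $\pi$ be any modification of $\pi_0$ in $\Gamma_R$, with $R$ large and at most $5r$. Turn off all switches in $\Gamma_{4R}\setminus\Gamma_{2R}$ and call the new process $\pi'$. The same argument gives $|Z(\pi)|\leq C(|Z(\pi')|+R^{-2}N)$. Lemma~\ref{lem-fact} applies to $\pi'$ with $Y=\Gamma_{2R}$ and $\ell=2R$. As $\pi'_\out=\pi_{4R}$ and $|Z(\pi'_\inn)|\leq1$,
\begin{equation}
\label{eq-mu}
\mu(\pi_0,\Gamma_R)\;\leq\;C\,\big(|Z(\pi_{4R})|+R^{-2}N\big)\;.
\end{equation}
This is trivially true for $R>5r$. Combine \eqref{eq-doubling} and \eqref{eq-mu} for $R\geq R_0$, and use the monotonicity of $\mu$ for $R<R_0$. One finds $N\leq C(|Z(\pi_{R_0})|+R_0^{-2}N)$ with $C$ independent of $R_0$. Fix $R_0$ so large that the last term can be absorbed. Then
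\begin{equation}
\label{eq-N}
(5r)^{-n}\;\leq\;N\;\leq\;2C\,|Z(\pi_{R_0})|\;.
\end{equation}

It remains to realize this amplitude by a vortex operator. Let $R_1\geq R_0$ and suppose that the noise vanishes on $\Gamma_{R_1+1}$. The first stages of $\pi_0$ and $\pi_{R_0}$ then produce the same operator $T$. For $X$ supported in $\Gamma_{R_1}$,
$$
\omega_t(XU)\;=\;\langle TXU\rangle\;=\;\langle TXWO\rangle+\Oo(r^{-\infty})\;.
$$
Let $W_0$ be generated by the $w_x$ with $x\notin\Gamma_{R_0}$, and set $X_*=W_0O^*W^*=(W_0O^*W_0^*)(W_0W^*)$. This contraction is localized at $\{a,b\}$ by (R1) and (R3). Since $\|O\|\leq1$ and $\|O\Psi\|=1+\Oo(r^{-\infty})$, one has $O^*O\Psi=\Psi+\Oo(r^{-\infty})$. Therefore
$$
\langle TX_*WO\rangle\;=\;\langle TW_0\rangle+\Oo(r^{-\infty})\;=\;Z(\pi_{R_0})+\Oo(r^{-\infty})\;.
$$
Put $X=\EM_{\Gamma_{R_1}}X_*$ and $E=W^*(X_*-X)WO$. Then $\|E\|_{\{a,b\},n+1}\leq C/R_1$. So $E=\sum_{j\geq0}E_j$ with $E_j$ supported in $\Gamma_{2^j}$ and $\|E_j\|\leq C\,2^{-j(n+1)}/R_1$. By the definition of $N$,
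$$
|\langle T(X_*-X)WO\rangle|\;=\;|\langle TWE\rangle|\;\leq\;\sum_j\|E_j\|\,2^{jn}N\;\leq\;CN/R_1\;.
$$
By \eqref{eq-N}, a large constant $R_1$ gives $|\omega_t(XU)|\geq c\,r^{-n}$. Finally, $X$ is the sum of its Fourier components under conjugation by $e^{\imath sQ}$. There are at most $CR_1^2$ of them, each is a contraction of definite charge, and one of them satisfies the bound with a smaller $c$.
\hfill$\Box$

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Analytic continuation into the noisy cores}
\label{sec-Ana}

The inverse of $e^{t\Ll}$ is not bounded uniformly in the volume, so the noise cannot simply be undone. However, only a bounded number of terms of $\Ll$ are missing in Proposition~\ref{prop-low}. The dependence on the time during which they act turns out to be analytic, uniformly in $r$.

\vspace{.2cm}

\noindent{\bf Proof} of Theorem~\ref{theo-vortex}(ii). Write $\Ll=\Ll^\inn+\Ll^\out$, where $\Ll^\inn$ consists of the $n_0$ terms with $x\in\Gamma_{R_1+1}$. Let $XU$ be the vortex operator that Proposition~\ref{prop-low} provides for $\Ll^\out$. Expand
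$$
\Xi(s)\;=\;e^{s\Ll}e^{-s\Ll^\out}\;=\;\sum_{k\geq0}\frac{s^k}{k!}\,\Xi_k\;,
\qquad
\Xi_{k+1}\;=\;\Ll^\inn\,\Xi_k+[\Ll^\out,\Xi_k]\;.
$$
Each $\Ll_x$ has norm at most $2J$ and commutes with all but $25$ of the $\Ll_y$. As in the usual commutator expansion for spin dynamics \cite{BR}, induction shows that $\Xi_k$ is a signed sum of at most $\prod_{j<k}(n_0+50j)$ products of $k$ maps $\Ll_x$, all supported in $\Gamma_{R_1+2k+2}$. Hence
$$
\|\Xi_k\|\;\leq\;2^{n_0}\,b_0^k\,k!\;,\qquad b_0=200J\;.
$$
Consider the entire function
$$
h(s)\;=\;\big\langle e^{s\Ll}\,e^{(t-s)\Ll^\out}(XU)\big\rangle\;.
$$
Proposition~\ref{prop-low} says that $|h(0)|\geq c\,r^{-n}$. For $s_0\in[0,t]$ and complex $s$,
$$
h(s_0+s)\;=\;\big\langle e^{s_0\Ll}\,\Xi(s)\,e^{(t-s_0)\Ll^\out}(XU)\big\rangle\;,
$$
and the two outer maps are contractions. Thus $|h|\leq2^{n_0+1}$ within distance $1/(2b_0)$ of the segment $[0,t]$. By the two-constants theorem there is a $\vartheta\in(0,1]$, depending only on $b_0t$, such that
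\begin{equation}
\label{eq-two}
c\,r^{-n}\;\leq\;|h(0)|\;\leq\;C\sup_{|s|\leq1/(4b_0)}|h(t+s)|^\vartheta\;.
\end{equation}
Near $t$, the function $h$ is an expectation value in the fully noisy state, namely $h(t+s)=\omega_t(\Xi(s)(XU))$. Set $X_k=(2^{n_0}b_0^kk!)^{-1}\,\Xi_k(XU)\,U^*$. This is a contraction supported in $\Gamma_{R_1+2k+2}$, because $U$ is a product of on-site unitaries. Now \eqref{eq-two} implies
$$
\sum_{k\geq0}4^{-k}\,|\omega_t(X_kU)|\;\geq\;c'\,r^{-n/\vartheta}\;.
$$
The terms with $k>C\log r$ contribute at most half of the right side if $C$ is large. So $|\omega_t(X_kU)|\geq c''r^{-n/\vartheta}$ for some $k\leq C\log r$. Every map occurring in $\Xi_k$ is neutral and acts on one side of $\partial\Sigma$, so $X_k$ has the same charge as $X$. After multiplication by a phase, $X_kU$ is the required vortex operator for a suitable $K$. The statement on its charge follows from part (i).
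\hfill$\Box$

\appendix

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Quasi-locality estimates}
\label{app-rules}

Rule (R1) below is elementary. Rules (R2) and (R3) are standard consequences of Lieb--Robinson bounds, see \cite{NSY,KS2} and, for fermions, \cite{NSYf}. The constants do not depend on the dimensions of the on-site spaces.

\begin{itemize}
\item[(R1)] One has $\|AB\|_{Y,n}\leq C\|A\|_{Y,n}\|B\|_{Y,n}$ and $\|A-\EM_{Y^R}A\|_{Y,n}\leq CR^{-p}\|A\|_{Y,n+p}$. A unitary whose total generator is localized at $Y$ is itself localized at $Y$.

\item[(R2)] If $A$ is supported in any set $Y$ and $u$ is bounded and rapidly decaying, then $D=\int u(s)\tau_s(A)ds$ satisfies $\|D-\EM_{Y^\ell}D\|\leq C_p|Y|\,\|A\|\,\ell^{-p}$ for all $p$.

\item[(R3)] Let $G$ be locally generated and let $Y$ have at most two points. For every $n$ there is an $n'$ such that $\|G^*AG\|_{Y,n}+\|GAG^*\|_{Y,n}\leq C\|A\|_{Y,n'}$. If $A$ is localized at $y$, then changing the generators outside $B_\ell(y)$ changes $G^*AG$ by $\Oo(\ell^{-\infty})$.

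\item[(R4)] Let $A$ be neutral and localized at $x$. Suppose that $|f(y)-f(x)|\leq\eta\,|y-x|$ for all $y$. Then $e^{\imath Q_f}Ae^{-\imath Q_f}-A$ is localized at $x$ with size $\eta$ and equals $\imath[Q_f,A]+\Oo(\eta^2)$. If $f$ is bounded and constant on $B_\ell(x)$, then $[Q_f,A]=\Oo(\ell^{-\infty})$.
\end{itemize}

To prove (R4), write $A=\sum_lA_l$ with $A_l$ neutral, supported in $B_l(x)$ and of norm $\Oo(l^{-\infty})$. In commutators with $A_l$, the operator $Q_f$ can be replaced by $\sum_{y\in B_l(x)}(f(y)-f(x))n_y$. This has norm at most $C\eta\,l^3$, and it vanishes if $f$ is constant on $B_l(x)$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Flux insertion in invertible states}
\label{app-flux}

\noindent{\bf Proof} of Proposition~\ref{prop-inv}. Let $z=0$, $B=B_{10r}(0)$, $\Phi_0=\Vv(\Psi\otimes\Psi')$ and $\Phi=\Vv F\Vv^*\Phi_0$. Let us first show that
\begin{equation}
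\label{eq-syndrome}
\|e_y\Phi\|\;=\;\Oo(d(y)^{-\infty})\;,\qquad y\in B\;.
\end{equation}
The square of this norm is the expectation of $F^*\tilde e_yF$ in $\Psi\otimes\Psi'$, where $\tilde e_y=\Vv^*e_y\Vv$ is localized at $y$. For large $d(y)$, the site $y$ has distance at least $d(y)/10$ either from $\gamma$ or from the other three sides of $S$. By (R3), one may replace $F$ by $\one$ in the first case and by $G_\psi$ in the second. Both preserve $\Psi$ up to a phase and $\Oo(r^{-\infty})$, by \eqref{eq-gauge}. This proves \eqref{eq-syndrome}.

Let $\Omega$ be the product vector on $B$ annihilated by the $e_y$. Then $\Phi_0=\Omega\otimes\varphi+\Oo(r^{-\infty})$ for some unit vector $\varphi$. The unitary $\Vv F\Vv^*$ is supported in $B$ up to $\Oo(r^{-\infty})$. Hence $\Phi=\xi\otimes\varphi+\Oo(r^{-\infty})$, with a unit vector $\xi$ of the same parity as $\Omega$.

Let $\xi_j$ be the normalization of $\prod_{y\in B\setminus\Gamma_{2^j}}(\one-e_y)\,\xi$. By \eqref{eq-syndrome}, it is well-defined for $j$ at least some constant $j_0$, and $\|\xi-\xi_j\|\leq C_p2^{-jp}$. For $j$ large, $\xi_j=\xi$. The vectors $\xi_j$ and $\xi_{j+1}$ have the same parity and the same product factor outside $\Gamma_{2^{j+1}}$. A rotation in the plane spanned by their inner factors is a unitary $u_j$ supported in $\Gamma_{2^{j+1}}\cap B$ with $u_j\xi_j=\xi_{j+1}$ and $\|u_j-\one\|=\|\xi_{j+1}-\xi_j\|$. In the same way, some unitary $u$ supported in $\Gamma_{2^{j_0}}\cap B$ maps $\Omega$ to $\xi_{j_0}$. The product $O'=\cdots u_{j_0+1}u_{j_0}u$ is localized at $\{a,b\}$ and maps $\Omega$ to $\xi$. Therefore
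$$
F\Psi\otimes\Psi'\;=\;\Vv^*O'\Vv\,(\Psi\otimes\Psi')+\Oo(r^{-\infty})\;.
$$
The partial expectation $O$ of $\Vv^*O'\Vv$ in the state $\Psi'$ is a contraction, is localized at $\{a,b\}$ by (R3), and satisfies $F\Psi=O\Psi+\Oo(r^{-\infty})$.
\hfill$\Box$

\end{document}
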